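\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}

\begin{center}
\textbf{\Large Exact domains of control for time-delay autosynchronization of the \textit{buck} converter}\\
\vskip5mm
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}\textbf{ABSTRACT}\end{center}

The success of extended time-delay autosynchronization (ETDAS) is decided by the index of a curve $g:S^1\to\mathbb C$. Batlle, Fossas and Olivar found this curve in closed form for the \textit{buck} converter and evaluated its index numerically on a bounded range of gains.

In this paper the index itself is computed analytically, for arbitrarily large gains. When the feedback acts as a delayed damping, and for an explicit class of orbits, the index is the number of negative values among $g(1)$ and $g(-1)$. This holds for the whole class if and only if the memory parameter $r$ is at least a threshold $r_c$, which depends only on the ratio of the delay to $RC$ and vanishes when this ratio is at least $2/3$.

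For the period-1 and period-2 orbits of the usual circuit we obtain the exact domain of control for every $r$. It has no Hopf boundary and no upper limit on the gain. We also prove that the index decides the local stability of the nonlinear switched system, and that a second feedback scheme, almost equivalent to the first at moderate gains, always fails at high gain if $L<R^2C$.

\section{Introduction}
\label{intro}

A chaotic regime can be removed with a small control effort by stabilizing one of its unstable periodic orbits (UPOs) \cite{OGY}. The method of Pyragas \cite{P} does so by feeding back the difference between an output and its value one period earlier. Its extension ETDAS \cite{SSG} adds older values, with geometric weights of ratio $r$. The method is easy to implement but hard to analyze, since the controlled orbit has infinitely many Floquet multipliers. The work on its domain of control that is closest to ours falls into three groups:

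\begin{itemize}
\item \emph{Numerical evaluation of an index.} Bleich and Socolar \cite{BS} counted the unstable multipliers as the index of a determinant $g$ along the unit circle. Batlle, Fossas and Olivar \cite{BFO} obtained $g$ in closed form for the \textit{buck} converter. They then computed the index numerically, for one circuit, three values of $r$ and bounded ranges of the gain and the input voltage.

\item \emph{General theory.} Just \textit{et al} \cite{J1,J2} described the typical domain of control by means of an approximate characteristic equation. It is an interval of gains that opens at a flip bifurcation, at a gain proportional to $1+r$, and closes at a Hopf bifurcation. In forced systems, orbits with an odd number of real multipliers above $1$ cannot be stabilized \cite{N,NU}. Sieber \cite{S} proved generic stabilizability in autonomous systems, with nearly impulsive gains, full state measurement and $r$ close to $1$. These results do not determine the domain of a given constant-gain scheme.

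\item \emph{Exact results for related equations.} The monodromy matrix and the period-doubling condition of the converter without delay are known exactly \cite{G,FA}. Insperger and St\'ep\'an \cite{IS} found the exact stability chart of the Mathieu equation with a position term delayed by one period. There the delay modifies the stiffness. In our problem it modifies the damping.
\end{itemize}

In this paper we replace the numerical step of \cite{BFO} by a proof. For the first feedback scheme of that work and an explicit class of orbits, we show that stability at any gain of the damping sign is equivalent to $g(1)>0$ and $g(-1)>0$. These inequalities are always necessary. What is new is their sufficiency, together with the sharp range of $r$ in which it holds. For the unstable period-1 orbit of the circuit of \cite{BFO}, at any input voltage and any $r$, the stabilizing gains of this sign are exactly
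$$
\eta<-\frac{1+r}{2}\left(\frac{c_*}{a}-1\right),\qquad a=\frac{T}{RC},
$$
where $c_*$ is the only positive root of an elementary equation.

The main tool is a partial fraction expansion which turns the Hill discriminant of the orbit into a Herglotz function. Herglotz functions are a known tool for Hill's equation (see \cite{Pa}). There the discriminant is divided by the Dirichlet function of the same potential. We divide by that of the zero potential, so that positivity becomes a property of the orbit which has to be proved.

Section \ref{model} fixes the model, and Section \ref{nonlin} relates $g$ to nonlinear stability. We compute the index in Section \ref{index} and study the threshold $r_c$ in Section \ref{memory}. Sections \ref{one} and \ref{higher} deal with period-1 and higher order orbits, and Section \ref{second} with the second scheme. Section \ref{conc} contains the conclusions and the limits of our results.

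\section{Delayed damping in the \textit{buck} converter}
\label{model}

We use the continuous conduction model and the first feedback scheme of \cite{BFO}:
$$
\frac{dv}{dt}=-\frac{v}{RC}+\frac iC+\frac{\eta}{RC}(v-w),\qquad
\frac{di}{dt}=-\frac vL+\frac EL S,\qquad
w(t)=(1-r)\sum_{m\ge1}r^{m-1}v(t-m\tau).
$$
Here $0\le r<1$. The switch signal is $S=1$ if $v<h(t)$ and $S=0$ if $v>h(t)$, where $h$ is a rising ramp of period $T$. The delay $\tau$ is the period of the target orbit, a multiple of $T$. Taking $\tau$ as the unit of time and putting $j=\tau i/C$, we get
\begin{equation}
v'=-av+j-k(v-w),\qquad j'=-bv+bES,\qquad w(t+1)=rw(t)+(1-r)v(t),
\label{sys}
\end{equation}
with
$$
a=\frac{\tau}{RC},\qquad b=\frac{\tau^2}{LC},\qquad k=-a\eta .
$$
We study $k>0$, the sign for which the feedback adds damping.

The \emph{reference circuit} is that of \cite{BFO}. It has $R=22\ \Omega$, $C=47\ \mu$F, $L=20$ mH and $T=400\ \mu$s, and its ramp rises by $4.4/8.4$ V, staying between $11.7$ V and $12.3$ V. For $\tau=T$ this gives $a=0.38684\ldots$ and $b=0.17021\ldots$

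We assume throughout that the target orbit $v^*$ does not meet either end of the ramp at the reset instants, and that it crosses the ramp transversally, at times $t_1<\dots<t_N$ in $(0,1)$. We attach to it the periodic measure
\begin{equation}
q=b+\sum_{l=1}^N K_l\,\delta(t-t_l),\qquad K_l=\frac{bE}{|{v^*}'(t_l)-h'(t_l)|},
\label{q}
\end{equation}
and write $\bar q$ for its mass over one period.

\section{Characteristic function and nonlinear stability}
\label{nonlin}

The state of (\ref{sys}) is $(v(0),j(0),w|_{[0,1]})\in\R^2\times C[0,1]$. The period map sends it to $(v(1),j(1),rw+(1-r)v)$. Let us check that this map is $C^1$ near the orbit.

If the switching times are prescribed, $v$ is an affine function of the state plus terms $\pm\chi(t-t_l)$. Here $\chi$ is the response of $v$ to a step in $S$. It is $C^1$ on $\R$, because $S$ enters only the equation for $j$. Hence $v(t)$ is jointly $C^1$ in $t$, the state and the switching times. The same is true of $v\in C[0,1]$ and $j(1)$ as functions of the state and the switching times. By transversality, the equations $v(t_l)=h(t_l)$ have a triangular, invertible Jacobian, so they determine the $t_l$ as $C^1$ functions of the state. Since $v$ stays $C^1$-close to $v^*$, no other crossings appear.

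A variation $y$ of $v$ shortens the adjacent conduction interval by $y(t_l)/|{v^*}'-h'|$. The variations $(y,x,\tilde w)$ of $(v,j,w)$ therefore obey
$$
y'=-ay+x-k(y-\tilde w),\qquad x'=-qy .
$$
The derivative of the period map is multiplication of $\tilde w$ by $r$ plus a compact operator. Its spectrum in $|\mu|>r$ thus consists of isolated eigenvalues of finite multiplicity. For an eigenvalue $\mu=1/z$ one has $y-\tilde w=(1-z)y/(1-rz)$, so that
\begin{equation}
y'=-cy+x,\qquad x'=-qy,\qquad c=c(z)=a+k\,\frac{1-z}{1-rz}.
\label{lin}
\end{equation}
The monodromy matrix of (\ref{lin}) has determinant $e^{-c}$. Its trace is $e^{-c/2}D(c)$, where $D(c)$ is the discriminant (trace of the monodromy matrix) of Hill's equation
$$
\psi''+(q-c^2/4)\psi=0,\qquad \psi=e^{ct/2}y .
$$
The eigenvalues with $|\mu|>r$ are therefore the reciprocals of the zeros in $|z|<1/r$ of
\begin{equation}
g(z)=1-z\,e^{-c/2}D(c)+z^2e^{-c},\qquad c=c(z).
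\label{g}
\end{equation}
For one or two crossings this is the function computed in \cite{BFO}.

A fixed point of a $C^1$ map is exponentially stable if the derivative has spectral radius less than $1$. It is unstable if some circle of radius greater than $1$ avoids the spectrum and leaves part of it outside. We have proved the following.

\begin{proposition}
\label{pnl}
If $g$ has no zero in $|z|\le1$, the orbit is a locally exponentially stable solution of (\ref{sys}). If $g$ has a zero in $|z|<1$, the orbit is unstable.
\end{proposition}

The \emph{domain of control} is the set of parameters for which $g$ has no zero in $|z|\le1$. Since $g(0)=1$, it requires $g(1)>0$ and $g(-1)>0$.

\section{Analytical computation of the index}
\label{index}

This section uses only the fact that $q$ is a nonnegative periodic measure. Put $p=c/2$. In the variables $(\psi,\psi'/p)$, the propagator for $q=0$ has norm $e^{|\re p|t}$ and the perturbation has size $q/|p|$. The Peano--Baker series gives
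\begin{equation}
D=2\cosh p-\bar q\,\frac{\sinh p}{p}
+\iint_{0\le t<t'<1}\frac{\sinh p(t'-t)\,\sinh p(1-t'+t)}{p^2}\,q(dt)\,q(dt')-\cdots,
\label{PB}
\end{equation}
where the term of order $m$ is bounded by $2e^{|\re p|}(\bar q/|p|)^m/m!$. Define
$$
\Psi(c)=c\,\frac{\cosh(c/2)-D(c)/2}{\sinh(c/2)},\qquad
\kappa_n=2-(-1)^nD(2\pi i n),\quad n\ge0 .
$$
The function $\Psi$ is an effective strength of the switching, in the sense that $\Psi\equiv K$ when $q=K\delta$.

By (\ref{PB}), $\kappa_n=O(n^{-2})$, $\Psi(c)\to\bar q$ as $c\to+\infty$, and $\Psi(c)/c=O(1/|c|)$ on the circles $|c|=(2m+1)\pi$. The poles of $\Psi(c)/c$ are at most simple and lie at $2\pi in$, with residues $\kappa_{|n|}$. Cauchy's formula on those circles yields
\begin{equation}
\frac{\Psi(c)}{c}=\sum_{n\in\Z}\frac{\kappa_{|n|}}{c-2\pi in},\qquad\mbox{that is,}\qquad
\Psi(c)=\kappa_0+2\sum_{n\ge1}\kappa_n\frac{c^2}{c^2+4\pi^2n^2}.
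\label{pf}
\end{equation}

We call the orbit \emph{admissible} if $\kappa_n>0$ for all $n\ge1$. No condition is put on $\kappa_0$. Admissibility depends neither on $a$ nor on the control, and we will verify it in Sections \ref{one} and \ref{higher}. Write
$$
c=\rho+i\nu,\qquad u=\rho-a,\qquad \sigma=\frac{1-r}{1+r}.
$$
For an admissible orbit, (\ref{pf}) shows that $\Psi$ increases to $\bar q$ along the positive real axis, and that
\begin{equation}
\im\Psi(c)>0\qquad\mbox{for }\rho>0,\ \nu>0 .
\label{herg}
\end{equation}

We now separate the orbit from the control. Eliminating $D$ from (\ref{g}) gives
\begin{equation}
g(z)=z\,\frac{1-e^{-c}}{c}\,\big(\Psi(c)-\Phi(z)\big),\qquad
\Phi(z)=-c\left(\frac{1-z^2}{2z}+\frac{(1-z)^2}{2z}\coth\frac c2\right),
\label{fact}
\end{equation}
and $\Phi$ does not involve $q$. The map $z\mapsto c(z)$ sends the closed unit disc onto the disc whose diameter is the real segment from $c(1)=a$ to
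$$
c_-=c(-1)=a+\frac{2k}{1+r}.
$$
The factor $(1-e^{-c})/c$ has no zeros there.

Let $z=e^{-i\theta}$ with $0<\theta<\pi$. Then
$$
\frac{k}{c-a}=\frac{1+r}2-i\,\frac{1-r}2\cot\frac\theta2,
$$
so that $u>0$, $\nu>0$ and $\tan(\theta/2)=\sigma u/\nu$. In particular
\begin{equation}
1-\cos\theta\le\frac{2u^2}{u^2+\nu^2}.
\label{cos}
\end{equation}
On this semicircle $\Phi=c\,[(1-\cos\theta)\coth(c/2)-i\sin\theta]$. Define
$$
M(\rho,\nu)=\frac{\im\big(c\coth(c/2)\big)}{\nu}=\frac{\sinh\rho-\rho\,(\sin\nu)/\nu}{\cosh\rho-\cos\nu}.
$$
Using $\sin\theta=(1-\cos\theta)\cot(\theta/2)$ and $0<\re\coth(c/2)\le\coth(\rho/2)$, we find
\begin{align}
\im\Phi&=(1-\cos\theta)\,\nu\left(M-\frac{\rho}{\sigma u}\right),\label{imphi}\\
0<\re\frac{\Phi}{c}&\le\frac{2u^2}{u^2+\nu^2}\coth\frac\rho2 .\label{rephi}
\end{align}
The gain no longer appears in the sign of (\ref{imphi}). This leads us to define
\begin{equation}
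\Sigma(a)=\sup_{\rho>a,\ \nu>0}\frac{u}{\rho}\,M(\rho,\nu),\qquad
r_c(a)=\frac{\Sigma(a)-1}{\Sigma(a)+1}.
\label{rc}
\end{equation}
Letting $\rho\to\infty$ shows that $\Sigma\ge1$, and we will see in Section \ref{memory} that $\Sigma$ is finite.

Suppose that $r\ge r_c(a)$, which means $\sigma\Sigma\le1$. Then $\im\Phi\le0$ on the lower semicircle. By (\ref{herg}), $G=\Psi-\Phi$ has positive imaginary part on the open lower semicircle. By conjugation, it has negative imaginary part on the open upper one. The index of $G$ is therefore
\begin{itemize}
\item $-1$ if $G(-1)<0<G(1)$,
\item $0$ if $G(1)$ and $G(-1)$ have the same sign,
\item $+1$ if $G(1)<0<G(-1)$.
\end{itemize}
By (\ref{fact}), the index of $g$ is that of $G$ plus one, and $g(\pm1)$ has the sign of $\pm G(\pm1)$. Finally, $\Phi(1)=0$ and $\Phi(-1)=2c_-\coth(c_-/2)$. We arrive at our main result.

\begin{theorem}
\label{main}
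Let the orbit be admissible and let $a>0$, $k>0$ and $r_c(a)\le r<1$. Then $g$ has no zero on the unit circle other than possibly $\pm1$. If $g(\pm1)\neq0$, the number of zeros of $g$ in the unit disc equals the number of negative values among $g(1)$ and $g(-1)$. The domain of control is exactly
\begin{equation}
\Psi(a)>0,\qquad \Psi(c_-)<2c_-\coth\frac{c_-}{2}.
\label{dom}
\end{equation}
\end{theorem}

The first inequality does not involve the control. It is the odd number limitation of \cite{N,NU}, and for admissible orbits it is the only obstruction. Indeed, $\Psi(c_-)<\bar q$, so the second inequality holds for every $k\ge(1+r)\bar q/4$.

\section{Analysis of the memory threshold}
\label{memory}

We first collect some bounds on $M$. We use the inequality $(\sin\nu)/\nu\ge-0.22$, valid for all $\nu$.

\begin{enumerate}
\item[(M1)] \emph{If $0<\nu\le\pi$, then $M\le1$.} On this range $\cos\nu\le(\sin\nu)/\nu$ and $0\le(\sin\nu)/\nu\le1$. Hence $\cos\nu-\rho(\sin\nu)/\nu\le(1-\rho)(\sin\nu)/\nu\le e^{-\rho}$, which is the claim.

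\item[(M2)] \emph{If $0<\nu\le5$ and $a\ge0.38$, then $uM<\rho$.} By (M1) we may take $\nu\ge\pi$. Then $\cos\nu\le0.3$ and $M\le(\sinh\rho+0.22\rho)/(\cosh\rho-0.3)$. It suffices to show that
$$
0.22u+0.3-e^{-\rho}<a\,\frac{\sinh\rho}{\rho}.
$$
The tangent at $\rho=2$ gives $e^{-\rho}\ge0.4-0.14\rho$, so the left side is at most $0.36\rho-0.18$. The right side is at least $0.38+0.063\rho^2$. The polynomial $0.063\rho^2-0.36\rho+0.56$ has no real root, and the claim follows.

\item[(M3)] \emph{If $\nu\ge5$, then $M\le1+m(\rho)$, where}
$$
m(\rho)=\frac{1+e^{-\rho}+\rho^2/50}{\sinh\rho}=\frac{2}{e^\rho-1}+\frac{\rho^2}{50\sinh\rho}.
$$
The point $\coth(c/2)$ lies on the circle of centre $\coth\rho$ and radius $1/\sinh\rho$. Thus $M\le\coth\rho+|c|/(\nu\sinh\rho)$, and $|c|/\nu\le1+\rho^2/50$.

\item[(M4)] \emph{For all $\nu>0$, $M\le(\sinh\rho+0.22\rho)/(\cosh\rho-1)\le1+2.44/\rho$.}
\end{enumerate}

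From (M4) and $u/\rho^2\le1/(4a)$ we get $\Sigma\le1+0.61/a$, and so $r_c\le1/(1+3a)$.

Let now $a\ge2/3$. The tangent at $\rho=\ln4$ gives $e^\rho-1\ge4\rho-2.55\ge4u$, and $\sinh\rho\ge\rho^3/6$. Hence $u\,m(\rho)\le1/2+6/50<a$, that is, $u(1+m)<\rho$. With (M2) and (M3) this gives $\Sigma=1$.

In the other direction, the point $\rho=2a$, $\nu=2\pi$ gives $\Sigma\ge\frac12\coth a$. Altogether,
\begin{equation}
r_c(a)\le\frac1{1+3a}\ \mbox{ for all }a,\qquad
r_c(a)=0\ \mbox{ for }a\ge\frac23,\qquad
r_c(a)>0\ \mbox{ for }a<\frac{\ln3}{2}.
\label{bounds}
\end{equation}

Next we show that $r_c$ cannot be lowered. Let $r<r_c(a)$, choose $c$ with $\sigma uM>\rho$, and choose $k>0$ so that $c$ lies on the image of the unit circle. By (\ref{imphi}), $\im\Phi(e^{-i\theta})$ is positive at the corresponding $\theta$. By (M1), it is negative for $\theta$ near $0$. Being real analytic in $\theta$, it changes sign at some point $z_0$ of the open lower semicircle.

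The number $K_0=\Phi(z_0)$ is real. From (\ref{rephi}) and $u^2/(u^2+\nu^2)\le\rho^2/|c|^2$ we obtain
$$
0<K_0\le2\rho\coth(\rho/2)<\Phi(-1).
$$
The intersection of a small disc around $z_0$ with $|z|<1$ is connected, and $\im\Phi$ takes both signs on it. It therefore contains a point $z_1$ where $K=\Phi(z_1)$ is real, with $0<K<\Phi(-1)$. For $q=K\delta$ we then have $g(\pm1)>0$ and $g(z_1)=0$. By Hurwitz's theorem, both inequalities and a zero in the open disc persist for $q=b+K\delta$ with $b>0$ small. This measure is admissible, as shown in Section \ref{one}.

It also comes from an orbit of the converter. Fix $E$, and let $v^*$ be the periodic response to the pulse $S=1$ on $(1-d,1)$. Take the ramp of slope $bE/K+{v^*}'(1-d)$ that meets $v^*$ at $t=1-d$. Since ${v^*}'\to0$ uniformly as $d\to0$, the difference $v^*-h$ is strictly decreasing for small $d$. There is then a single crossing, and $K_1=K$. This proves the converse of Theorem \ref{main}.

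\begin{theorem}
\label{sharp}
If $0\le r<r_c(a)$, there are a converter with this value of $a$, an admissible period-1 orbit and a gain $k>0$ for which (\ref{dom}) holds and the controlled orbit is unstable.
\end{theorem}

\section{Stabilization of period-1 orbits}
\label{one}

Let the orbit have a single crossing, of strength $K$, and let $0<b<\pi^2$. This says that the $LC$ resonance lies below half the switching frequency. With $\gamma^2=c^2-4b$ one has
$$
D(c)=2\cosh\frac\gamma2-\frac{2K}{\gamma}\sinh\frac\gamma2 .
$$
Put $\omega_n=\sqrt{\pi^2n^2+b}=\pi n+\epsilon_n$, so that $0<\epsilon_n<\pi$. Then
\begin{equation}
\kappa_n=2-2\cos\epsilon_n+K\,\frac{\sin\epsilon_n}{\omega_n}>0,\qquad n\ge0 .
\label{k1}
\end{equation}
The orbit is thus admissible for every $K$, and $\Psi(a)>0$.

The second condition in (\ref{dom}) is $2\cosh(c_-/2)+D(c_-)>0$. It reads $K<F(c_-)$, where
\begin{equation}
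F(c)=\gamma\,\frac{\cosh(c/2)+\cosh(\gamma/2)}{\sinh(\gamma/2)} .
\label{F}
\end{equation}
Let $s_\pm=(-c\pm\gamma)/2$. Then $1/F=[\tanh(s_+/2)-\tanh(s_-/2)]/(2\gamma)$, and the partial fractions of $\tanh$ give
\begin{equation}
\frac1{F(c)}=\sum_{\omega\in\pi+2\pi\Z}\frac{\omega^2-b}{(\omega^2-b)^2+c^2\omega^2}.
\label{Fsum}
\end{equation}
So $F$ increases strictly to infinity on $c\ge0$. Without control, the orbit has a multiplier outside the unit circle exactly when $K>F(a)$. In that case there is a unique $c_*>a$ with $F(c_*)=K$, and (\ref{dom}) reduces to $c_->c_*$.

For the reference circuit $r_c>0$, so Theorem \ref{main} does not cover plain TDAS ($r=0$). We now remove this restriction, using the instability of the orbit. The decimals below are values of elementary functions at a single point.

From $K>F(a)>F(0)$ we get $D(0)<-2$, that is, $\kappa_0>4$. By (\ref{Fsum}), $K>4(1-b/\pi^2)>3.93$. For $n\ge1$ we have $\epsilon_n<0.028$ and $\epsilon_n/\omega_n\ge b/(2\omega_n^2)$. Hence (\ref{k1}) gives
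\begin{equation}
\kappa_n\ge\frac{0.999\,Kb}{1+b/\pi^2}\cdot\frac{1}{2\pi^2n^2}\ge\frac{0.655}{2\pi^2n^2}.
\label{klow}
\end{equation}

Suppose that $\Psi=\Phi$ at $z=e^{-i\theta}$, for some $0<\theta<\pi$, $k>0$ and $0\le r<1$. We reach a contradiction in three steps.

\begin{enumerate}
\item By (\ref{herg}) and (\ref{imphi}), $M>\rho/u>1$. So $\nu>5$, by (M2).

\item By (\ref{pf}), $\re(\Psi/c)>4\rho/|c|^2$. Together with (\ref{rephi}) and $\nu>5$, this gives
$$
4<2\,\frac{u^2}{\rho^2}\;\rho\coth\frac\rho2\;\left(1+\frac{\rho^2-u^2}{25}\right).
$$
The right side increases with $\rho$ and is less than $3.97$ at $\rho=2.2$. Hence $\rho>2.2$.

\item Let $Y=\im\coth(c/2)$. By (\ref{pf}) and (\ref{klow}), and summing the series,
$$
\im\Psi\ge0.655\,\im\left(\frac16-\frac{\coth(c/2)}{c}+\frac2{c^2}\right)
=\frac{0.655\,\nu}{|c|^2}\left(M-\frac{2\rho Y}{\nu}-\frac{4\rho}{|c|^2}\right).
$$
Here $2\rho|Y|/\nu\le2\rho/(5\sinh\rho)<0.2$ and $4\rho/|c|^2\le2/\nu<0.4$. On the other hand, (\ref{cos}) and (\ref{imphi}) give
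$$
\im\Phi\le\frac{2u^2\nu}{u^2+\nu^2}\left(M-\frac\rho u\right).
$$
Since $(u^2+\nu^2)/|c|^2\ge1-a/\nu>0.922$, the equality $\im\Psi=\im\Phi$ implies $0.6(M-0.6)\le2u^2M-2u\rho$. By (M3),
\begin{equation}
0.24\le(2u^2-0.6)\,m(\rho)-2au .
\label{last}
\end{equation}
At $\rho=2.2$ we have $m<0.271$, and the right side of (\ref{last}) is less than $0.22$. Moreover $m'/m\le1/\sqrt{50}-1<-0.85$. For $\rho\ge2.2$ we have $u>1.8$, so the derivative of the right side is at most
$$
(4u-1.7u^2+0.51)\,m-2a\le2.21\cdot0.271-0.77<0 .
$$
Thus (\ref{last}) is impossible.
\end{enumerate}

So $g$ has no nonreal zeros on the unit circle, whatever $k$ and $r$ are. Now move $r$ to $1/2$, keeping $k/(1+r)$ fixed. The values $g(\pm1)$ do not change, and if they are nonzero the index does not change either. By (\ref{bounds}), Theorem \ref{main} applies at $r=1/2$. We have obtained the following description.

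\begin{theorem}
\label{p1}
Consider a period-1 orbit with one crossing, with $0<b<\pi^2$ and $K>F(a)$, and let $F(c_*)=K$. Suppose either that $r_c(a)\le r<1$, or that the circuit is the reference one and $0\le r<1$ is arbitrary. Then a gain $\eta<0$ belongs to the domain of control if and only if
$$
\eta<\eta_*=-\frac{1+r}{2}\left(\frac{c_*}{a}-1\right).
$$
For $\eta_*<\eta<0$ there is exactly one unstable multiplier.
\end{theorem}

There is no restriction on $E$, which enters only through $K$. The factor $1+r$ accounts for the observation in \cite{BFO} that the stable region shrinks as $r$ grows.

\section{Orbits with several crossings}
\label{higher}

Consider two crossings, a distance $d$ apart, and let $0<b\le\pi^2$. Multiplying the transfer matrices, with $\omega=\omega_n$ and $\epsilon=\epsilon_n$ as before, we get
$$
\kappa_n=2-2\cos\epsilon+(K_1+K_2)\frac{\sin\epsilon}{\omega}-K_1K_2\,\frac{\sin(\omega d)\sin(\epsilon-\omega d)}{\omega^2}.
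$$
The product of sines is at most $\sin^2(\epsilon/2)=\frac12\sin\epsilon\tan(\epsilon/2)$. For $n\ge1$ we have $\omega>\pi$ and $\epsilon\le b/(2\pi)\le\pi/2$, so $\tan(\epsilon/2)\le2\epsilon/\pi\le b/\pi^2$. Therefore
$$
\kappa_n>\frac{\sin\epsilon}{\omega}\left(K_1+K_2-\frac{bK_1K_2}{2\pi^3}\right),
$$
and the orbit is admissible whenever $b\min(K_1,K_2)\le2\pi^3$.

Let us apply this to the period-2 orbits treated in \cite{BFO}, for which the switch is open at the start of each ramp period and closes once. Take the reference circuit with $E\ge12.3$ V. Along the orbit
$$
(e^{at}v')'=be^{at}(ES-v).
$$
This is negative while the switch is open and positive while it is closed. If $v'$ were positive at both crossings, it would be positive everywhere, which contradicts periodicity. At one of the crossings, then, $K_l\le bE/h'$.

For $\tau=2T$ we have $b=0.6808\ldots$ and $h'=8.8/8.4$ V. So $b\min(K_1,K_2)<0.4425E$, with $E$ in volts, and this is less than $2\pi^3$ for $E\le140$ V. Since $a=0.773\ldots>2/3$, we have $r_c=0$ by (\ref{bounds}).

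\begin{theorem}
\label{p2}
For these period-2 orbits of the reference circuit, with $12.3\ \mathrm{V}\le E\le140\ \mathrm{V}$, the domain of control is given by (\ref{dom}) for all $\eta<0$ and all $0\le r<1$.
\end{theorem}

We now allow any periodic measure $q\ge b>0$. Fix $n\ge1$, and let $\kappa_n(s)$ be the coefficient belonging to $sq$. By (\ref{PB}),
$$
\kappa_n(s)=\frac{s^2}{\pi^2n^2}\iint_{0\le t<t'<1}\sin^2\pi n(t'-t)\,q(dt)\,q(dt')+O(s^3),
$$
which is positive for small $s>0$. If $\kappa_n(1)\le0$, then $\kappa_n(s)=0$ for some $s\in(0,1]$. There is then a solution $y\neq0$ of
$$
y''+(\pi^2n^2+sq)\,y=0,\qquad y(t+1)=(-1)^ny(t).
$$
Let $f=qy$, and take Fourier coefficients at the frequencies $\omega\in\pi n+2\pi\Z$. They satisfy $(\omega^2-\pi^2n^2)\hat y(\omega)=s\hat f(\omega)$. Hence $\hat f(\pm\pi n)=0$, and
\begin{equation}
0<\int q|y|^2=s\sum_{\omega\neq\pm\pi n}\frac{|\hat f(\omega)|^2}{\omega^2-\pi^2n^2}.
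\label{BS}
\end{equation}
We can rule out (\ref{BS}) in two ways.

First, $|\hat f|^2\le\bar q\int q|y|^2$, and the terms with $|\omega|<\pi n$ are not positive. So (\ref{BS}) implies
$$
1\le2\bar q\sum_{m\ge1}\frac1{4\pi^2m(m+n)}=\frac{\bar q}{2\pi^2n}\left(1+\frac12+\dots+\frac1n\right).
$$

Second, suppose that the form $Q(\phi)=\int|\phi'|^2-\int q|\phi|^2$ on periodic functions has only one nonpositive eigenvalue. We have $Q(1)<0$, and any $\phi$ with $\int q\phi=0$ is $Q$-orthogonal to $1$. Therefore $Q(\phi)>0$ for every such $\phi\neq0$.

Let $\xi\neq0$ be continuous and periodic, with $\int q\xi=0$. Solve $-\phi''=q\xi$ with $\phi$ periodic and $\int q\phi=0$. Then
$$
\int|\phi'|^2=\int q\xi\bar\phi<\Big(\int q|\xi|^2\Big)^{1/2}\Big(\int|\phi'|^2\Big)^{1/2},
$$
and so
$$
\sum_{\omega\in2\pi\Z\setminus\{0\}}\frac{|\widehat{q\xi}(\omega)|^2}{\omega^2}=\int|\phi'|^2<\int q|\xi|^2 .
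$$
We apply this to the two functions $\xi=e^{\pm i\pi nt}y$ and use
$$
\frac1{\omega^2-\pi^2n^2}\le\frac12\left(\frac1{(\omega-\pi n)^2}+\frac1{(\omega+\pi n)^2}\right).
$$
The right side of (\ref{BS}) is then less than $s\int q|y|^2$, a contradiction. (A related comparison of kernels by averaging over modulations is used in \cite{HLT}.)

\begin{proposition}
\label{adm}
Let $q\ge b>0$. Then $\kappa_n>0$ whenever $\bar q\,(1+\frac12+\dots+\frac1n)<2\pi^2n$. Admissibility therefore involves only finitely many inequalities, and it is automatic if $\bar q<2\pi^2$. It also holds, however large $\bar q$ is, if the second periodic eigenvalue of $-d^2/dt^2-q$ is positive.
\end{proposition}

By the ordering of the periodic and antiperiodic eigenvalues \cite{MW}, the last condition includes the whole first instability tongue of $\psi''+q\psi=0$.

Neither Theorem \ref{main} nor Proposition \ref{adm} uses the form (\ref{q}). They also give the linear stability of periodic orbits of a smooth forced oscillator
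$$
v''+av'+V(v,t)=-k(v'-w')
$$
with positive stiffness $q=\partial_vV(v^*(t),t)$, such as a hardening Duffing oscillator.

\section{The second scheme at high gain}
\label{second}

In the second scheme of \cite{BFO}, the terms $-v/RC$ and $-v/L$ are both evaluated at $v+\eta(v-w)$, and control is obtained with $\eta>0$. The argument of Section \ref{nonlin} applies with $k=a\eta$. The only change is that the constant $b$ in (\ref{q}) becomes $\beta c$, where $\beta=b/a$. The characteristic function is $\Gamma(z,c(z))$, with
$$
\Gamma(z,c)=1-z\,e^{-c/2}\tilde D(c)+z^2e^{-c}.
$$
Here $\tilde D$ is given by (\ref{PB}), with $p^2=c^2/4-\beta c$ and with $q$ reduced to its delta functions.

For large $|c|$ we have $p=c/2-\beta+O(1/|c|)$. Consequently, as $n\to\infty$,
$$
\Gamma(1,c+2\pi in)\longrightarrow(1-e^{-\beta})(1-e^{\beta-c})
$$
locally uniformly in $c$. By Hurwitz's theorem, $\Gamma(1,\cdot)$ has zeros with real part arbitrarily close to $\beta$.

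Assume that $\beta>a$, which is the same as $L<R^2C$, and fix such a zero $c_0$ with $\re c_0>a$. The inverse of $c(z)$ is
$$
z(c)=\frac{k-(c-a)}{k-r(c-a)} .
$$
It tends to $1$ uniformly near $c_0$ as $k\to\infty$. By Hurwitz's theorem again, $\Gamma(z(c),c)$ has a zero that tends to $c_0$. Now $|z(c)|<1$ is equivalent to $2k\re(c-a)>(1+r)|c-a|^2$, and this holds at that zero for large $k$.

\begin{theorem}
\label{s2}
If $L<R^2C$, then for every orbit as in Section \ref{model} and every $0\le r<1$, the second scheme leaves the orbit unstable for all sufficiently large $\eta$.
\end{theorem}

The reference circuit has $R^2C\approx22.7$ mH and $L=20$ mH. The first two schemes were found to be very similar for $|\eta|\le10$ in \cite{BFO}, but only the first has an unbounded range of stabilizing gains of the damping sign.

\section{Conclusions}
\label{conc}

For ETDAS acting as a delayed damping, we have reduced the index of $g$ to the signs of two real numbers. The reduction holds at every gain and for every admissible orbit precisely when $r\ge r_c(\tau/RC)$. For the reference circuit it holds for all $r$, both for the unstable period-1 orbit at any input voltage and for the period-2 orbits up to $140$ V. In these cases the Hopf boundary that usually limits delayed feedback is absent, and an orbit that passes the odd number test is stabilized by every sufficiently large gain.

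Extended memory raises the flip threshold by the factor $1+r$. In exchange, once $r\ge r_c$, it excludes the high-gain instabilities that weakly damped circuits can otherwise show.

Our results are local, and they concern the ideal circuit with a delay exactly equal to the period. For the first scheme with $\eta>0$, for orbits that are not admissible, and for $r<r_c$ outside the case settled in Theorem \ref{p1}, we know only that $g(\pm1)>0$ is necessary. We have not treated the third scheme of \cite{BFO}.

\end{document}
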